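\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Et}{\widetilde{E}}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\title{Sequential detection of multiple change points in networks:\\ two hops suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the graphical model of Amini and Nguyen, in which every node of a network has its own change point. We prove that a recursive rule using only the data within two hops of a node has the optimal centralized detection delay up to an additive constant. The constant does not depend on the size or topology of the network, provided degrees are bounded. It is also independent of the false alarm level $\alpha$ and the change rate $\rho$, as long as $\alpha\log(1/\rho)$ is bounded. Radius one does not suffice, and no fixed radius removes the constant. For rare changes we find the optimal delay to first order, allowing shared data to depend arbitrarily on the states of both endpoints. The formula shows how much a node gains from its neighbors.
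\end{abstract}

\section{Introduction}

In Bayesian sequential detection, one observes a data stream and must declare a change in its distribution soon after it happens~\cite{Shi63}. A network poses many such problems at once. Each sensor may fail at its own time, and data shared by two sensors respond to the failure of either. The posterior distribution of any one failure time then depends on every observation in the network.

On a road network, for example, a slow link may be caused by a jam at either end. To rule out the far end one examines its other links, whose slowness may in turn have other causes. It is natural to ask how far this reasoning must be carried, and how much earlier it allows an alarm.

Amini and Nguyen~\cite{AN13} introduced a graphical model for this setting. They showed that thresholding the full posterior is optimal to first order, for a fixed network and fixed geometric priors, as the false alarm level tends to zero. Their algorithm is exact on trees, and its cost per step grows with time. They also found that, in this limit, shared data do not help to detect the change point of a single node.

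This paper answers both questions on arbitrary graphs of bounded degree. Theorem~\ref{thm:main} shows that the posterior computed from the two-hop neighborhood is enough. The resulting rule has constant cost per node and per step, and it is within an additive constant of the best centralized rule. No weak coupling is assumed, the graph may have cycles or be an expander, and the priors may have heavy tails. Theorem~\ref{thm:rate} gives the optimal delay when changes are rare. In that regime the neighbors contribute at first order, through a minimization over competing explanations of the data.

\medskip
\noindent{\bf Related Work.}
The model of~\cite{AN13} grew out of~\cite{Raj08}, and its analysis rests on the first-order theory of~\cite{TV05}. A constant-time mean-field recursion was proposed in~\cite{AN13b}. It was shown to converge once every node has changed, under a condition that requires the changes to be frequent. Optimality up to an additive constant is known for detecting one event with a fixed number of sensors~\cite{FS16,ZHSP14}, and for distributed testing of one global hypothesis~\cite{LW16}. A change propagating along an array is treated in~\cite{RV10}.

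Local approximation of large posteriors has been proved under weak interactions~\cite{RvH15}, and for static models on amenable graphs~\cite{EM19}. Those results bound absolute errors, whereas detection at level $\alpha$ needs relative control of probabilities of order $\alpha$. We obtain such control by a Peierls-type replacement argument. The lower bound in Theorem~\ref{thm:rate} uses a change of measure in the manner of~\cite{Lai98}. Our expander example adapts the hard phase of planted subgraph models~\cite{Mon15}.

\medskip
\noindent{\bf Notation.}
We write $B_R(\Ss)$ for the set of nodes within distance $R$ of a set $\Ss$, and $\partial j$ for the neighbors of $j$. For integers $a,b$, let $J(a,b):=\{t: a\wedge b\le t<a\vee b\}$. The affinity of two densities $p,p'$ is $\int\sqrt{pp'}$. It is at most $(1-\mathrm{TV}(p,p')^2)^{1/2}$, and it can only increase on passing to marginals.

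\section{The network model}\label{sec:model}

Let $G=(V,E)$ be a graph with $d$ nodes and degrees at most $\Delta$. The change points $\lam_*=(\lam_j)_{j\in V}$ are independent, with values in $\{1,2,\dots\}$. Node $j$ has prior $\pi_j$ and hazard $h_j(n):=\pr(\lam_j=n\mid\lam_j\ge n)$.

The elements of $\Et:=E\cup\{\{j\}:j\in V\}$ are called \emph{streams}. Singletons are private streams and edges are shared streams. Put $\lam_e:=\min_{j\in e}\lam_j$. Given $\lam_*$, the observations $X_e^n$, $e\in\Et$, $n\ge1$, are independent, and
\begin{equation}\label{eq:model}
X_e^n\sim g_e\ \text{ if } n<\lam_e,\qquad X_e^n\sim f_e\ \text{ if } n\ge\lam_e .
\end{equation}
The data up to time $n$ depend on $\lam_j$ only through $\lam_j^n:=\lam_j\wedge(n+1)$, whose law we denote by $\pi_j^n$.

The target is $\phi:=\min_{j\in\Ss}\lam_j$ for a nonempty set $\Ss\subset V$, and $h$ denotes the hazard of $\phi$. We make three assumptions, with positive constants $\theta,\eta,M$.
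\begin{itemize}
\item[(A1)] $\mathrm{TV}(f_j,g_j)\ge\theta$ for every private stream.
\item[(A2)] $\int f_e^{1+\eta}g_e^{-\eta}\le M$ and $\int g_e^{1+\eta}f_e^{-\eta}\le M$ for every stream.
\item[(A3)] $h_j(n)\le1-\theta$ for $j\in\Ss$ and all $n$.
\end{itemize}
Condition (A2) covers bounded log-likelihood ratios and Gaussian mean shifts. Throughout, $C$ and $c$ are positive constants that depend only on $\Delta,|\Ss|,\theta,\eta,M$ and may change from line to line.

\subsection{Sequential rules and optimality}

A \emph{centralized rule} is a stopping time $\tau$, possibly randomized, for the filtration of all the data. The optimal delay at false alarm level $\alpha\in(0,1)$ is
\[
D(\alpha):=\inf\{\ex(\tau-\phi)_+:\ \tau \text{ centralized},\ \pr(\tau<\phi)\le\alpha\}.
\]
The conditional delay $\ex[\tau-\phi\mid\tau\ge\phi]$ used in~\cite{AN13} exceeds $\ex(\tau-\phi)_+$ by a factor of at most $1/(1-\alpha)$.

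\subsection{Local rules}

A rule is \emph{$R$-local} if it uses only the streams $e\subset B_R(\Ss)$. Because the change points are independent, these streams follow exactly the same model on the induced subgraph. For a single target node, they can be collected in $R$ rounds of messages between neighbors.

\section{Proposed stopping rule}

Let $B:=B_2(\Ss)$, and let $\gamma^n$ be the posterior probability of $\{\phi\le n\}$ given the streams $e\subset B$ up to time $n$. The \emph{two-hop rule} is
\[
\tau_\alpha:=\inf\{n:\gamma^n\ge1-\alpha\}.
\]
It meets the false alarm constraint, since $\pr(\tau_\alpha<\phi)=\sum_n\ex[1\{\tau_\alpha=n\}(1-\gamma^n)]\le\alpha$.

The vector $(1\{\lam_j\le n\})_{j\in B}$ is a Markov chain, so $\gamma^n$ is computed exactly by the following filter.

\medskip
\noindent\rule{\textwidth}{1pt}
Keep a distribution on $\{0,1\}^B$, initially concentrated at $0$. At time $n$:
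\begin{enumerate}
\item For each $j\in B$ in turn, move a fraction $h_j(n)$ of the mass of every state with $z_j=0$ to the corresponding state with $z_j=1$.
\item For each stream $e\subset B$, multiply the mass of $z$ by $f_e(X_e^n)$ if $\max_{j\in e}z_j=1$, and by $g_e(X_e^n)$ otherwise. Then normalize.
\item Let $\gamma^n$ be the total mass of the states with $\max_{j\in\Ss}z_j=1$.
\end{enumerate}
\noindent\rule{\textwidth}{1pt}

\medskip
Since $|B|\le|\Ss|(1+\Delta^2)$, neither the memory nor the work per step depends on $d$ or $n$.

\section{Optimality of the two-hop rule}

\begin{thm}[Two hops suffice]\label{thm:main}
Assume (A1)--(A3). For every $\alpha\in(0,1)$ and every centralized rule $\tau$,
\begin{equation}\label{eq:main}
\ex(\tau_\alpha-\phi)_+\le\ex(\tau-\phi)_+
+C\Big(1+\frac{\pr(\tau<\phi)}{\alpha}+\ex\Big[1\{\tau<\phi\}\log\frac1{h(\phi)}\Big]\Big).
\end{equation}
In particular, if $\phi$ is geometric with parameter $\rho$, then
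\[
D(\alpha)\le\ex(\tau_\alpha-\phi)_+\le D(\alpha)+C\big(1+\alpha\log(1/\rho)\big).
\]
\end{thm}

\noindent\emph{Remark 1.} The theorem is not asymptotic, and it holds at every node. The excess delay is bounded whenever $\alpha\log(1/\rho)\le1$, although $D(\alpha)$ itself can be arbitrarily large. The last term reflects that a competing rule may spend its false alarm budget by stopping blindly at time~1.

\medskip
\noindent\emph{Remark 2.} The priors outside $\Ss$ are arbitrary. For the target, it is enough that $\ex\log(1/h(\phi))<\infty$, which allows polynomial tails. The last term of~\eqref{eq:main} then tends to zero with $\pr(\tau<\phi)$. Thus the bounded likelihood ratios and exponential tails assumed in~\cite{AN13} are not needed for optimality.

\medskip
\noindent\emph{Remark 3.} Suppose all priors are geometric with parameters in $[\rho,1-\theta]$, and each node runs its two-hop rule at level $\eps/d$. The expected number of false alarms in the whole network is then at most $\eps$, and the total work per step is $O(d)$. Averaging~\eqref{eq:main} over the nodes shows that no centralized procedure with the same budget reduces the average delay by more than $C(1+\eps\log(1/\rho)/d)$.

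\bigskip
We next evaluate the delay when changes are rare. Here we allow \emph{general dependence}: the density of $X_e^n$ may be any function of $(1\{\lam_j\le n\})_{j\in e}$, provided any two densities of one stream satisfy (A2). Let $\Ss=\{v\}$, and let all priors be geometric with parameter $\rho$. Write $Q_F$ for the law of one time step of data when $F$ is the set of failed nodes. For $v\notin F$ and $T\subset V\setminus(F\cup\{v\})$, define
\begin{equation}\label{eq:tF}
K_F(T):=\mathrm{KL}\big(Q_{F\cup\{v\}}\,\|\,Q_{F\cup T}\big),\qquad
t_F:=\max_T\frac{\log(1/\alpha)-(|T|-1)\log(1/\rho)}{K_F(T)} .
\end{equation}
A set $T$ is a competing explanation, in which the nodes of $T$ have failed instead of $v$. Let $F_*:=\{j:\lam_j<\lam_v\}$.

\begin{thm}[Optimal delay for rare changes]\label{thm:rate}
Assume (A1) and (A2), with general dependence. Let $\alpha\to0$ and $\rho\to0$ with $\rho\log(1/\alpha)\to0$. Then, uniformly over networks,
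\[
D(\alpha)=(1+o(1))\,\ex\,t_{F_*}.
\]
This delay is attained by thresholding the posterior of an $R$-local neighborhood, where $R$ depends only on $\Delta,\theta,\eta,M$. In model~\eqref{eq:model} one may take $R=2$.
\end{thm}

\noindent\emph{Remark 4.} In model~\eqref{eq:model}, put $I_e:=\mathrm{KL}(f_e\|g_e)$, $I'_e:=\mathrm{KL}(g_e\|f_e)$ and $A:=V\setminus(F\cup\{v\})$. Then
\[
K_F(T)=I_v+\sum_{j\in(\partial v\cap A)\setminus T}I_{vj}+\sum_{j\in T}I'_j+\sum_{e\in E:\ e\subset A,\ e\cap T\ne\emptyset}I'_e ,
\]
and only sets $T\subset\partial v$ matter. Three regimes can be distinguished.
\begin{itemize}
\item If $\log(1/\alpha)\le c\log(1/\rho)$, the maximum in~\eqref{eq:tF} is at $T=\emptyset$. Every edge to a surviving neighbor then adds its full information to $I_v$.
\item If $\log(1/\rho)\ll\log(1/\alpha)\ll1/\rho$, then $t_F\sim\log(1/\alpha)/\min_TK_F(T)$. The minimum exceeds $I_v$ as soon as one informative edge leads to a surviving neighbor.
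\item If $\rho$ is fixed and $\alpha\to0$, the edges contribute nothing~\cite{AN13}. The neighbors then fail long before the alarm.
\end{itemize}
It was suggested in~\cite{AN13} that the absence of gain comes from the dependence on $\lam_i\wedge\lam_j$. The first two regimes show that the same model has a first-order gain under a different order of limits.

\bigskip
Neither the radius nor the additive constant in Theorem~\ref{thm:main} can be dispensed with. The following is proved in Appendix~\ref{app:sharp}.

\begin{prop}\label{prop:sharp}
Consider model~\eqref{eq:model} with a single target node.
\begin{itemize}
\item[(a)] There is a three-node Gaussian network on which, with $\alpha=\rho^3\to0$, every $1$-local rule of level $\alpha$ has delay at least $D(\alpha)+(\frac16-o(1))\log(1/\rho)$.
\item[(b)] For every $N$ there are fixed densities, geometric priors and a level $\alpha$, satisfying (A1)--(A3), and a sequence of regular graphs of fixed degree with the following property. For every $R$, on all large graphs of the sequence, $D(\alpha)\le1$, while every $R$-local rule of level $\alpha$ has delay at least $N/2$.
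\end{itemize}
\end{prop}

\section{Occupation inequalities for posterior odds}\label{sec:occ}

We compare the two-hop rule with an oracle. Let $\Cc:=B_1(\Ss)$. Let $\Gc_n$ be generated by all the data up to time $n$, by $\lam_j^n$ for all $j\notin\Cc$, and by any independent randomization. Every centralized rule is a stopping time for $(\Gc_n)$. The oracle's odds are
\[
U_n:=\frac{\pr(\phi>n\mid\Gc_n)}{\pr(\phi\le n\mid\Gc_n)} .
\]
They are positive by (A2) and (A3), and finite on $\{\phi\le n\}$. We write $\pr_n^1:=\pr(\,\cdot\mid\Gc_n,\phi\le n)$, with expectation $\ex_n^1$.

Since the past depends on $\lam_*$ only through $(\lam_j^n)$, the following hold.
\begin{itemize}
\item[(F1)] Given $\Gc_n$ and $\phi>n$, the law of $\phi$ is its prior conditioned on $\phi>n$.
\item[(F2)] Given $\Gc_n$, the change points outside $\Cc$ are independent of those in $\Cc$.
\end{itemize}

\begin{lem}\label{lem:contract}
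Let $\beta:=(1-\theta^2/|\Ss|^2)^{1/2}$. Then $\ex_n^1\sqrt{U_{n+m}}\le\beta^m\sqrt{U_n}$ for all $n,m\ge1$.
\end{lem}
\begin{proof}
Let $p^0$ and $p^1$ be the densities of the oracle's observations at times $n+1,\dots,n+m$, given $\Gc_n$ and given $\phi>n+m$ or $\phi\le n$, respectively. Bayes' rule gives
\[
U_{n+m}\le\frac{\pr(\phi>n+m\mid\Gc_{n+m})}{\pr(\phi\le n\mid\Gc_{n+m})}\le U_n\,\frac{p^0}{p^1}.
\]
It remains to bound the affinity of $p^0$ and $p^1$. Keep only the private samples of $\Ss$. At each step, given the earlier ones, their law under $p^0$ is $\prod_{j\in\Ss}g_j$. Under $p^1$ it is a mixture of products, each having at least one factor $f_j$. The $[0,1]$-valued statistic $|\Ss|^{-1}\sum_{j\in\Ss}1\{f_j(X_j)>g_j(X_j)\}$ has means differing by at least $\theta/|\Ss|$ under these two laws. So each step has conditional affinity at most $\beta$. Integrating out the steps from last to first gives $\beta^m$.
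\end{proof}

Consequently, after the change, the odds spend a bounded time in any dyadic band. For $y>0$ put
\[
A_n(y):=\{\phi\le n,\ y/2<U_n\le y\},\qquad N(y):=\sum_n1_{A_n(y)} .
\]

\begin{lem}\label{lem:band}
For every $y>0$, $\ex N(y)\le C$ and $\ex N(y)^2\le C$.
\end{lem}
\begin{proof}
Let $\psi(u):=1\wedge\sqrt{u/y}$. By Lemma~\ref{lem:contract},
\[
\ex_n^1\psi(U_{n+1})\le\psi(U_n)-c\,1\{y/2<U_n\le y\}.
\]
Hence $a_n:=\ex[1\{\phi\le n\}\psi(U_n)]$ satisfies $a_0=0$ and
\[
a_{n+1}\le a_n-c\,\pr(A_n(y))+\pr(\phi=n+1).
\]
Summing gives $\ex N(y)\le1/c$. By Lemma~\ref{lem:contract} and Markov's inequality, $\pr(A_n(y)\cap A_{n+m}(y))\le\sqrt2\,\beta^m\pr(A_n(y))$. This bounds the second moment.
\end{proof}

The next lemma bounds the delay of any rule from below by an occupation time.

\begin{lem}\label{lem:lower}
For every stopping time $\tau$ of $(\Gc_n)$, the sum $\sum_n\pr(\phi\le n,\,U_n>\alpha)$ is at most the right side of~\eqref{eq:main}.
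\end{lem}
\begin{proof}
We may assume $\tau<\infty$ almost surely. Since $\ex(\tau-\phi)_+=\sum_n\pr(\phi\le n<\tau)$, it suffices to bound
\[
\Sigma:=\sum_n\pr(\tau\vee\phi\le n,\ U_n>\alpha).
\]
Let $\Psi(u):=\log(1+\sqrt{u/\alpha})$. By Jensen's inequality and Lemma~\ref{lem:contract},
\[
\ex_n^1\Psi(U_{n+1})\le\log\big(1+\beta\sqrt{U_n/\alpha}\big)\le\Psi(U_n)-c\,1\{U_n>\alpha\}.
\]
The numbers $b_n:=\ex[1\{\tau\vee\phi\le n\}\Psi(U_n)]$ are finite, because $\ex[1\{\phi\le n\}U_n]\le1$. They satisfy $b_0=0$ and
\[
b_{n+1}\le b_n-c\,\pr(\tau\vee\phi\le n,\,U_n>\alpha)+\ex[1\{\tau\vee\phi=n+1\}\Psi(U_{n+1})].
\]
Therefore $c\Sigma\le\ex\Psi(U_{\tau\vee\phi})$.

The definition of the odds gives $\ex[1\{\phi\le\tau\}U_\tau]\le\pr(\tau<\phi)$. As $\Psi(u)\le1+u/\alpha$, the event $\{\phi\le\tau\}$ contributes at most $1+\pr(\tau<\phi)/\alpha$. On the complement, (F1) gives
\[
\ex[1\{\tau<n,\phi=n\}U_n]\le\pr(\tau<n,\phi\ge n)=\pr(\tau<n,\phi=n)/h(n)
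\]
whenever $h(n)>0$. By concavity of $\Psi$, this event contributes at most $\ex[1\{\tau<\phi\}\Psi(1/h(\phi))]$. Finally, $\Psi(1/h)\le1/\alpha+\log(1/h)$.
\end{proof}

We also need to know that rare disturbances do not tend to occur just when the odds are in a given band.

\begin{lem}\label{lem:rare}
Let $m\ge1$, and let $W_n$, $n\ge m$, be events with $\pr(W_n\mid\Gc_{n-m},\phi)\le p$. Then, for every $y>0$,
\[
\sum_{n\ge m}\pr(A_n(y)\cap W_n)\le Cm\sqrt p .
\]
\end{lem}
\begin{proof}
We may assume $p\le1$. Write $t=n-m$. The events $\{t<\phi\le n\}\cap W_n$ have total probability at most $mp$. On $\{\phi\le t\}$ we use
\[
\pr_t^1(A_n(y)\cap W_n)\le\sqrt{pq_t},\qquad q_t:=\pr_t^1(y/2<U_n\le y).
\]
So it suffices to prove
\begin{equation}\label{eq:qsum}
\sum_t\ex[1\{\phi\le t\}\sqrt{q_t}\,]\le Cm .
\end{equation}
Lemma~\ref{lem:contract} gives $q_t\le(2U_t/y)^{1/2}$, which handles small $U_t$.

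For large $U_t$, let $H_t:=\pr(\phi\le n\mid\phi>t)$, $\pr^0:=\pr(\,\cdot\mid\Gc_t,\phi>n)$ and $A:=\{U_n\le y\}$. By (A3), $1-H_t\ge\theta^{|\Ss|m}$. We have $\pr(A,\phi>n\mid\Gc_t)\le y\,\pr(\phi\le n\mid\Gc_t)$, so (F1) yields
\begin{equation}\label{eq:null}
\pr^0(A)\le y\,\frac{U_t^{-1}+H_t}{1-H_t}.
\end{equation}
By (F2), the laws of $\lam_*$ under $\pr_t^1$ and $\pr^0$ can be coupled so that they agree outside $\Cc$. For two such configurations, the product laws of the observations at times $t+1,\dots,n$ differ in at most $Cm$ factors. Apply H\"older's inequality with (A2), and average over the coupling using Jensen's inequality. This gives
\[
\pr_t^1(A)\le C^m\,\pr^0(A)^{\eta/(1+\eta)}.
\]
With~\eqref{eq:null}, we obtain $q_t\le C^m(y/U_t)^c$ whenever $U_tH_t\le1$. The remaining times contribute little to~\eqref{eq:qsum}:
\[
\sum_t\pr(\phi\le t,\ U_tH_t>1)\le\sum_tH_t\,\pr(\phi>t)=\sum_t\pr(t<\phi\le t+m)\le m .
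\]
Splitting the other terms over the bands $A_t(2^iy)$ and using Lemma~\ref{lem:band}, we bound them by
\[
C\sum_{i\in\mathbb Z}\min\{1,\ 2^{(i+1)/4},\ C^m2^{-ci}\}\le Cm. \qedhere
\]
\end{proof}

\section{Proof of the two-hop theorem}

Let $O_n:=(1-\gamma^n)/\gamma^n$ be the two-hop odds. If $n<\tau_\alpha$ then $O_n>\alpha$, so
\begin{equation}\label{eq:occ}
\ex(\tau_\alpha-\phi)_+\le\sum_n\pr(\phi\le n,\ O_n>\alpha).
\end{equation}
In view of Lemma~\ref{lem:lower}, Theorem~\ref{thm:main} follows once we show that
\begin{equation}\label{eq:goal}
\sum_n\pr(\phi\le n,\ U_n\le\alpha<O_n)\le C .
\end{equation}

\subsection{Comparing the two odds}

Let $r_e^t$ be the ratio of the wrong density to the true one at $X_e^t$. That is, $r_e^t=(f_e/g_e)(X_e^t)$ if $t<\lam_e$, and $r_e^t=(g_e/f_e)(X_e^t)$ otherwise. For an interval $J$ of times, put
\[
Y_j(J):=\prod_{t\in J}r_j^t\ \prod_{e\in E:\,j\in e}\ \max_{J'\subset J}\prod_{t\in J'}r_e^t .
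\]
Here $J'$ ranges over subintervals, including the empty one, so each maximum is at least~1. Define
\[
\xi_j^n:=\sum_{k\le n+1,\ k\ne\lam_j^n}\frac{\pi_j^n(k)}{\pi_j^n(\lam_j^n)}\,Y_j\big(J(k,\lam_j^n)\big).
\]

\begin{lem}\label{lem:replace}
On $\{\phi\le n\}$, we have $O_n\le U_n\prod_{j\in B\setminus\Ss}(1+\xi_j^n)$.
\end{lem}
\begin{proof}
For $k\in\{1,\dots,n+1\}^B$, let $w(k)$ be $\prod_{j\in B}\pi_j^n(k_j)$ times the likelihood of the streams in $B$ under $k$. Call $k$ \emph{null} if $k_j=n+1$ for all $j\in\Ss$. Then $O_n$ is the total weight of the null configurations divided by that of the others. Every stream meeting $\Cc$ lies in $B$. Hence $U_n$ is the same ratio with both sums restricted to configurations having $k_j=\lam_j^n$ on $B\setminus\Cc$. This restriction can only decrease the denominator, so we need only compare numerators.

Map a null configuration $k$ to the restricted null configuration
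\[
k'_j:=\begin{cases}n+1,&j\in\Ss,\\ k_j\wedge\lam_j^n,&j\in\Cc\setminus\Ss,\\ \lam_j^n,&j\in B\setminus\Cc.\end{cases}
\]
Call $j$ \emph{moved} if $k'_j\ne k_j$. In that case $k'_j=\lam_j^n$.

Fix a stream $e\subset B$, and let $a$, $a'$, $a^*$ be the minima over $j\in e$ of $k_j$, $k'_j$, $\lam_j^n$. We claim that $a'$ lies between $a$ and $a^*$. Below, an empty minimum equals $n+1$.
\begin{itemize}
\item If $e$ does not meet $\Ss$, then $a'=b\wedge a^*$ with $b:=\min_{j\in e\cap\Cc}k_j\ge a$. So either $a'=a^*$ or $a\le a'<a^*$.
\item If $e$ meets $\Ss$, then $e\subset\Cc$, and $a'=a\wedge b^*$ with $b^*:=\min_{j\in e\setminus\Ss}\lam_j^n\ge a^*$. So either $a'=a$ or $a^*\le a'<a$.
\end{itemize}
By the claim, at every time where $k$ and $k'$ assign different densities to $e$, the density assigned by $k'$ is the true one. So $e$ contributes the factor $\prod_{t\in J(a,a')}r_e^t$ to the ratio of the weights of $k$ and $k'$.

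If $a<a'$, choose $j\in e$ with $k_j=a$. If $a'<a$, choose $j\in e$ with $k'_j=a'$. In both cases $j$ is moved and $J(a,a')\subset J(k_j,\lam_j^n)$. Therefore
\[
w(k)\le w(k')\prod_{j\text{ moved}}\frac{\pi_j^n(k_j)}{\pi_j^n(\lam_j^n)}\,Y_j\big(J(k_j,\lam_j^n)\big).
\]
Given $k'$, the configuration $k$ is determined by the set of moved nodes and their values $k_j$. Summing over these choices, and then over $k'$, proves the lemma.
\end{proof}

\subsection{Bounding the correction factors}

Given $\lam_*$ and the data before $J$, the ratios $r_e^t$, $t\in J$, are independent. Each has $\ex\sqrt{r_e^t}\le1$, and private streams have $\ex\sqrt{r_j^t}\le\beta$. Bounding each maximum by a sum, we find that the conditional mean of $\sqrt{Y_j(J)}$ is at most $\beta^{|J|}(1+|J|^2)^\Delta$. By Markov's inequality, there is a constant $\kappa>0$ such that, for all $x\ge0$,
\begin{equation}\label{eq:Ytail}
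\pr\big(Y_j(J)>\ee^{x-\kappa|J|}\ \big|\ \lam_*,\ \text{data before }J\big)\le C\ee^{-x/2-\kappa|J|}.
\end{equation}

Fix $j\in B\setminus\Ss$ and $x\ge0$, and write $\bar\pi_j(k):=\pr(\lam_j\ge k)$. Let $\mathcal E_j$ be the event that at least one of the following occurs:
\begin{itemize}
\item[(i)] $\bar\pi_j(\lam_j)<\ee^{-x}$;
\item[(ii)] $\sum_k\pi_j(k)\ee^{-\kappa|k-\lam_j|}>\ee^x\pi_j(\lam_j)$;
\item[(iii)] $Y_j(J(k,\lam_j))>\ee^{x-\kappa|k-\lam_j|}$ for some $k\ne\lam_j$.
\end{itemize}
Event (i) has probability at most $\ee^{-x}$. For (ii), the left side divided by $\pi_j(\lam_j)$ has mean at most $\sum_{k,l}\pi_j(k)\ee^{-\kappa|k-l|}\le C$. For (iii) we sum~\eqref{eq:Ytail} over $k$. Thus $\pr(\mathcal E_j)\le C\ee^{-x/2}$.

For $1\le m\le n$, let $W_{j,n}^m$ be the event that at least one of the following occurs:
\begin{itemize}
\item[(iv)] $Y_j(\{n-m+1,\dots,n\})>\ee^{x-\kappa m}$;
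\item[(v)] $\lam_j=n-m+1$ and $h_j(n-m+1)<\ee^{-x-\kappa m}$.
\end{itemize}
Given the data up to time $n-m$, the value of $\lam_j^{n-m}$ and all other change points, the probability that $\lam_j=n-m+1$ is at most $h_j(n-m+1)$. Together with~\eqref{eq:Ytail} and $j\notin\Ss$, this shows that
\[
\pr(W_{j,n}^m\mid\Gc_{n-m},\phi)\le C\ee^{-x/2-\kappa m}.
\]

We claim that $\xi_j^n\le2\ee^{2x}$ outside $\mathcal E_j\cup\bigcup_mW_{j,n}^m$. Suppose first that $\lam_j>n$. Then $\pi_j^n(\lam_j^n)=\bar\pi_j(n+1)\ge\ee^{-x}$ because (i) fails, and every $Y_j$ in the sum is at most $\ee^x$ because (iv) fails. So $\xi_j^n\le\ee^{2x}$.

Suppose next that $\lam_j\le n$. The terms with $k\le n$ sum to at most $\ee^{2x}$, because (ii) and (iii) fail. With $m=n-\lam_j+1$, the term $k=n+1$ is at most $\ee^{x-\kappa m}/h_j(\lam_j)$. This is at most $\ee^{2x}$ because (v) fails. The claim follows.

Apply the Cauchy--Schwarz inequality and Lemma~\ref{lem:band} to $\mathcal E_j$, and Lemma~\ref{lem:rare} to the events $W_{j,n}^m$. For every $y>0$ we get
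\begin{align}
\sum_n\pr\big(A_n(y),\ 1+\xi_j^n>3\ee^{2x}\big)
&\le\sqrt{\pr(\mathcal E_j)\,\ex N(y)^2}+C\sum_{m\ge1}m\,\ee^{-x/4-\kappa m/2}\notag\\
&\le C\ee^{-x/4}.\label{eq:xi}
\end{align}

Now suppose $\phi\le n$ and $U_n\le\alpha<O_n$. Then $A_n(2^{-i}\alpha)$ occurs for some $i\ge0$. By Lemma~\ref{lem:replace}, some $j\in B\setminus\Ss$ has $1+\xi_j^n>2^{i/|B|}$. When $2^{i/|B|}\ge3$, use~\eqref{eq:xi} with $3\ee^{2x}=2^{i/|B|}$. For the boundedly many other values of $i$, use Lemma~\ref{lem:band}. The left side of~\eqref{eq:goal} is therefore at most $C\sum_{i\ge0}2^{-i/(8|B|)}\le C$. This proves Theorem~\ref{thm:main}. \qed

\section{Proof of Theorem~\ref{thm:rate}}

Put $L:=\log(1/(\alpha\rho))$, so that $L\to\infty$ and $\rho L\to0$. By (A2), a log-likelihood ratio between two densities of one stream has a uniformly bounded exponential moment near zero. Its mean is at most $\eta^{-1}\log M$. Together with Pinsker's inequality for the private streams, this gives
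\[
K_F(\emptyset)\le\bar K:=(\Delta+1)\eta^{-1}\log M,\qquad K_F(T)\ge2\theta^2(|T|+1).
\]
Hence $cL\le t_F\le CL$, and it suffices to prove the formula with error $o(L)$.

Deleting the components of $T\cup\{v\}$ that do not contain $v$ increases neither $|T|$ nor $K_F(T)$. A set with $2\theta^2(|T|+1)>\bar K$ does no better in~\eqref{eq:tF} than $\emptyset$. So, with $R:=\lceil\bar K/(2\theta^2)\rceil+1$, the maximum is attained at a set $T\subset B_{R-1}(v)$. In this section $B:=B_R(v)$. It follows that $t_F$ depends only on $F\cap B$, and has the same value in the subnetwork on $B$.

Let $\Lambda$ be a large constant, and let $\Omega$ be the event that $|\lam_j-\lam_v|>3\Lambda L$ for all $j\in B\setminus\{v\}$. Then $\pr(\Omega^c)\le C\Lambda\rho L\to0$. Fix a small $\delta>0$.

\subsection{Upper bound}

We work in the subnetwork on $B$, with odds $O_n$ and weights $w(k)$ defined as before. As in~\eqref{eq:occ}, the delay of the threshold rule is at most $\sum_{s\ge0}\pr(O_{\lam_v+s}>\alpha)$.

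The odds $O_{l+s}$ are at most the posterior ratio of $\{\lam_v>l+s\}$ to $\{\lam_v=l\}$. The prior ratio is at most $1/\rho$, and the private stream of $v$ bounds the affinity of these hypotheses by $\beta^s$. Hence $\pr(O_{\lam_v+s}>\alpha)\le\beta^s\ee^{L/2}$. The terms with $s>\Lambda L$ therefore sum to $o(1)$.

Fix $s\le\Lambda L$, and condition on $\lam_*\in\Omega$ with $s\ge t_F+\delta L$, where $F=F_*\cap B$. Put $n=\lam_v+s$. We show that $O_n\le\alpha$ with probability $1-o(1)$, uniformly. This bounds the delay by $\ex t_{F_*}+\delta L+o(L)$.

We have $O_n\le\sum_kw(k)/w(\lam^n)$, where the sum is over $k$ with $k_v=n+1$. Put $\ell(k):=\sum_{j\in B}|k_j-\lam_j^n|$. Let $Z_t$ and $Z'_t$ be the failed sets at time $t$ under $\lam^n$ and under $k$. For any fixed $\eps>0$, with probability $1-o(1)$, all $k$ satisfy
\begin{equation}\label{eq:lln}
\log\frac{w(k)}{w(\lam^n)}\le(|Z_n|-|Z'_n|)\log\frac1\rho+2\rho\ell-\sum_{t\le n}\mathrm{KL}(Q_{Z_t}\|Q_{Z'_t})+\eps(\ell+L).
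\end{equation}
The first two terms bound the prior ratio. For the likelihood ratio, note that the times at which $k$ and $\lam^n$ disagree on a stream form at most three intervals, on each of which both densities are constant. Each interval has length at most $\ell$ and lies within distance $\ell$ of some $\lam_j^n$. For a given $\ell$, there are at most $C\ell^2$ choices of stream, interval and densities. By Chernoff's bound, each centered sum exceeds $c\eps(\ell+L)$ with probability at most $\ee^{-c_\eps(\ell+L)}$, for some $c_\eps>0$. A union bound over the choices and over $\ell$ proves~\eqref{eq:lln}.

The sum of divergences in~\eqref{eq:lln} is at least $2\theta^2\ell$. Take $\eps\le\theta^2/2$. If $\Lambda$ is large enough, independently of $\eps$, the configurations with $\ell>\Lambda L$ contribute at most
\[
\sum_{\ell>\Lambda L}(2\ell+1)^{|B|}\,\ee^{(|B|+1)L-\theta^2\ell}\le\alpha/2 .
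\]

There are $\ee^{o(L)}$ configurations with $\ell\le\Lambda L$. For each of them and each $t\in[\lam_v,n]$, the event $\Omega$ ensures that $Z_t=F\cup\{v\}$ and $Z'_t=F\cup T_t$, where $T_t$ is disjoint from $F\cup\{v\}$ and $T_t\subset T_n$. So the right side of~\eqref{eq:lln} is at most
\[
-\min_T\big\{(|T|-1)\log(1/\rho)+sK_F(T)\big\}+\eps(\Lambda+1)L+o(1).
\]
Since $s\ge t_F+\delta L$, the minimum is at least $\log(1/\alpha)+2\theta^2\delta L$. For small $\eps$, these configurations also contribute at most $\alpha/2$.

\subsection{Lower bound}

Let $\tau$ be a centralized rule of level $\alpha$. Fix $F\subset B\setminus\{v\}$, a maximizer $T\subset B_{R-1}(v)$ in~\eqref{eq:tF}, and $s:=\lfloor t_F-\delta L\rfloor$. For $l\ge1$, define two events. Both require $\lam_j<l$ for $j\in F$. The event $\Gamma_l$ requires $\lam_v=l$, while $\Gamma'_l$ requires $\lam_j=l$ for all $j\in T$. In each event, all remaining nodes of $B$ have $\lam_j\ge l+s$. Since $\rho s\to0$, eventually
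\[
\pr(\Gamma_l)\le2\rho^{1-|T|}\,\pr(\Gamma'_l).
\]

The change points outside $T\cup\{v\}$ have the same law under both events. Given them, the log-likelihood ratio of the data before time $l+s$ is, under $\Gamma_l$, a sum of $s$ i.i.d.\ terms with mean $K_F(T)$ and bounded variance. By Chebyshev's inequality it is at most $sK_F(T)+\theta^2\delta L$ with probability $1-o(1)$. Changing measure on this event gives
\[
\pr(\Gamma_l,\ l\le\tau<l+s)\le o(1)\pr(\Gamma_l)+2\rho^{1-|T|}\ee^{sK_F(T)+\theta^2\delta L}\,\pr(\Gamma'_l,\ l\le\tau<l+s).
\]
The last event is a false alarm, and any outcome belongs to it for at most $s$ values of $l$. So the last probabilities sum to at most $s\alpha$. By the choice of $T$ and $s$,
\[
\alpha\rho^{1-|T|}\ee^{sK_F(T)}\le\ee^{-2\theta^2\delta L}.
\]
It follows that $\sum_l\pr(\Gamma_l,\,l\le\tau<l+s)\to0$.

There are boundedly many sets $F$, and the corresponding events $\Gamma_l$ cover $\Omega$. Also $\pr(\tau<\lam_v)\le\alpha\to0$. Hence $\tau-\lam_v\ge t_{F_*}-\delta L-1$ with probability $1-o(1)$, and
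\[
\ex(\tau-\lam_v)_+\ge\ex t_{F_*}-\delta L-o(L).
\]
As $\delta$ is arbitrary, the formula follows. In model~\eqref{eq:model}, Theorem~\ref{thm:main} shows that the two-hop rule attains it, since $1+\alpha\log(1/\rho)=o(L)$. \qed

\section{Conclusion}

On any network of bounded degree, the data beyond two hops are worth only a bounded number of samples for detecting a local change. The data within two hops can be worth a constant fraction of the delay, and Theorem~\ref{thm:rate} determines that fraction for rare changes.

Several questions remain. We have not optimized the constant in Theorem~\ref{thm:main}, and the exact two-hop filter has size exponential in $\Delta^2$. It would be useful to replace the degree bound by a bound on the total information at a node. The additive guarantee uses the minimum structure of~\eqref{eq:model}, through Lemma~\ref{lem:replace}. For general dependence we have proved only first-order optimality, and only for rare changes. We have not treated minimax criteria.

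\appendix
\section{Proof of Proposition~\ref{prop:sharp}}\label{app:sharp}

\paragraph{Part (a).}
Take the path $v,u,w$ with target $v$. Choose Gaussian mean shifts with $I_e=I'_e=1$ on private streams and $I_e=I'_e=3$ on edges. A $1$-local rule sees the two-node network $\{v,u\}$, so Theorem~\ref{thm:rate} applies to both problems. In units of $\log(1/\rho)$, the values of $t_F$ are as follows.
\begin{center}
\begin{tabular}{lcc}
State at time $\lam_v$ & Whole network & Network $\{v,u\}$\\ \hline
$u$ has failed & $4$ & $4$\\
$u$ survives, $w$ has failed & $3/2$ & $3/2$\\
$u$ and $w$ survive & $1$ & $3/2$
\end{tabular}
\end{center}
The last case has probability tending to $1/3$, which gives the claim.

\paragraph{Part (b).}
Choose $p<1/16$ small in terms of $N$. Put $x=p^{N+1}$ and $\alpha=p^N/4$, and let all priors be geometric with parameter $1-p$. Choose $\Delta$ large in terms of $p$ and $N$, with $\Delta-1$ a prime congruent to 1 modulo 4.

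By~\cite{LPS88}, there are vertex-transitive $\Delta$-regular graphs, with $d$ and the girth tending to infinity, whose adjacency eigenvalues other than the largest have modulus at most $2\sqrt\Delta$. By the expander mixing lemma~\cite{HLW06}, any two node sets $U,W$ then have at least $\Delta|U||W|/d-2\sqrt{\Delta|U||W|}$ adjacent ordered pairs in $U\times W$.

Edge streams are Bernoulli, with parameter $x/\Delta$ before the change and $s:=p^{-3/2}/\Delta$ after it. Private streams follow two distinct nondegenerate Bernoulli laws, so close that $(\int g_j^2/f_j)^N\le1.01$.

\medskip
\emph{A centralized rule.} Let $H:=\{j:\lam_j>1\}$. Call a set \emph{silent} if no edge inside it reports 1 at time 1, and let $\widehat H$ be a uniformly chosen silent set of maximum size. With probability tending to one, $|H|$ is within $xd$ of $pd$, and at most $xd$ edges inside $H$ report 1. In that case $|\widehat H|\ge|H|-xd\ge pd/2$.

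Suppose $u:=|\widehat H\setminus H|\ge xd$. Then $|H\setminus\widehat H|\le2u$, so given $H$ there are at most $(\ee/x)^{3u}$ candidates for $\widehat H$. If $\Delta xp\ge32$, the mixing lemma shows that each candidate contains at least $\Delta pu/8$ edges with an endpoint outside $H$. It is therefore silent with probability at most $\exp(-p^{-1/2}u/8)$. For small $p$, a union bound shows that, with probability tending to one,
\[
|\widehat H\setminus H|<xd\qquad\text{and}\qquad|H\setminus\widehat H|<2xd.
\]

Stop at time 1 if $v\notin\widehat H$, and at time $N+1$ otherwise. By vertex transitivity, the false alarm probability is at most $3x+o(1)\le\alpha$. The delay is at most $N(p+2x+o(1))\le1$.

\medskip
\emph{Local rules.} For large girth, $B_R(v)$ is a tree rooted at $v$. Let $P_j^k$ be the law of the data up to time $N$ in the subtree of $j$, given $\lam_j=k$. Put
\[
y_j:=\sup_k\int\big(dP_j^k/dP_j^1\big)^2\,dP_j^1 .
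\]
Under $P_j^1$, the edges from $j$ to its children are post-change throughout and independent of the children's subtrees. For a child $i$, let $q_i$ be the posterior probability of $\lam_i>1$ given the data in its subtree. The factor of $i$ in $dP_j^k/dP_j^1$ is the posterior mean of $\prod_{t<k\wedge\lam_i,\,t\le N}(g_{ij}/f_{ij})(X_{ij}^t)$.

Expand the square of this factor with two independent posterior copies of $\lam_i$. Since $\int g_{ij}^2/f_{ij}\le1/(1-s)$, its second moment is at most $1+\chi\,\ex q_i^2$, where $\chi:=(1-s)^{-N}-1\le2Ns$. The marginal law of the subtree is at least $(1-p)P_i^1$, so convexity gives $\ex q_i^2\le p^2y_i/(1-p)$. Hence
\[
y_j\le1.01\exp\Big(\frac{2N\sqrt p}{1-p}\,\max_iy_i\Big).
\]
If $2N\sqrt p\le0.01$, induction from the leaves gives $y_v\le1.05$. Thus $\mathrm{TV}(P_v^{N+1},P_v^1)\le\frac12\sqrt{0.05}<1/8$.

A rule of level $\alpha$ has $\pr(\tau\le N\mid\lam_v>N)\le\alpha/p^N=1/4$. If it is $R$-local, it therefore has $\pr(\tau\le N\mid\lam_v=1)\le3/8$. Its delay is at least $\frac58(1-p)N\ge N/2$. \qed

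\end{document}
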